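\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
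\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\un}{\mathrm{un}}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\numberwithin{equation}{section}

\keywords{Fibrations, Fujita decomposition, Massey products, Abelian coverings, Relative irregularity, Xiao's conjecture}
\subjclass[2020]{14D06, 14D07, 14H30, 14H40}

\title[Fujita decomposition for abelian coverings]{Fujita decomposition, irrational pencils and Xiao's bound for abelian coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in a one-parameter family of cyclic coverings of large degree the isotrivial part of the primitive Prym variety comes entirely from morphisms to fixed curves. The threshold for the degree depends only on the genus of the quotient curve and on the number of branch points, and not on the family. This is a converse to the theorem that Massey trivial flat forms have finite monodromy. We deduce Xiao's bound $q_f\le (g+1)/2$ for all non-isotrivial fibrations of large genus whose general fiber has an abelian group of automorphisms of order at least $\varepsilon g$, and we describe the extremal cases. In the same class the bound fails for the rank of the unitary Fujita summand.
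\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon S\to B$ be a non-isotrivial fibration of genus $g\geq 2$ from a smooth complex projective surface to a smooth curve. The \emph{second Fujita decomposition}, see \cite{Fu} and \cite{CD1}, is
\begin{equation}
f_*\omega_{S/B}\cong \sU\oplus\sA,
\end{equation}
with $\sU$ unitary flat and $\sA$ ample. We write $\mD$ for the local system of $\sU$ and $u_f$ for its rank. The trivial part of $\mD$ has rank $q_f=q(S)-g(B)$, the \emph{relative irregularity}. The bundle $f_*\omega_{S/B}$ is semi-ample exactly when $\mD$ has finite monodromy, and Catanese and Dettweiler showed by means of cyclic coverings that this can fail \cite{CD1}, \cite{CD2}.

The known geometric reason for finite monodromy is an irrational pencil. Pirola and Torelli \cite{PT}, and Rizzi and Zucconi \cite{RZ} in higher dimension under a strictness hypothesis, proved that a Massey trivial space of flat forms is pulled back from a fixed variety after a base change, and generates a local system with finite monodromy. The converse is false. Several Prym maps of small degree have positive dimensional fibers, and these give constant factors of the Jacobian which come from no pencil.

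Such factors are a main obstacle to bounding $q_f$. Xiao proved $q_f\le(5g+1)/6$ in \cite{X1}. In \cite{X2} he proved
\begin{equation}\label{xiao}
q_f\le \frac{g+1}{2}
\end{equation}
for $B=\mP^1$ and conjectured it in general. Cyclic coverings of degree $3$ and $5$ give counterexamples with $q_f=g/2+1$, see \cite{Pi} and \cite{AP}; a search among further Galois coverings is made in \cite{GS}. The modified conjecture of \cite{BGN} is $q_f\le g/2+1$. It is known for hyperelliptic and bielliptic fibers \cite{Cai} and for fibers of maximal Clifford index \cite{BGN}.

The slope method of \cite{X1} and the infinitesimal method of \cite{BGN} bound $u_f$ as well as $q_f$, see \cite{GST}. They cannot give (\ref{xiao}) for abelian coverings of large degree. Indeed for $3\nmid m$ the semistable reduction of
\begin{equation}\label{lu}
y^m=x(x-1)(x-t)
\end{equation}
has $g=m-1$ and $u_f=2\lfloor m/3\rfloor$, see \cite{CD2} and \cite{Lu}.

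In this paper we settle both questions for abelian coverings whose degree is large compared with the quotient. A \emph{family of type} $(\gamma,s)$ is a smooth projective family $\sZ\to B$ of curves of genus $\gamma$ with $s$ disjoint sections, over a smooth connected algebraic curve which need not be complete. A character $\chi$ of order $m$ of the fundamental group of the punctured fiber defines, after a finite base change, a family of cyclic coverings $\sC_\chi\to\sZ$. Let $H_\chi$ be the corresponding eigenspace in the first cohomology of the fiber of $\sC_\chi$, and let $H_\chi^{\fin}$ be its largest subspace with finite monodromy.

A \emph{pencil} is a rational map $h\colon\sZ\dashrightarrow D$ to a smooth projective curve, defined after a finite base change and non-constant on the general fiber. Let $\sC_\chi\dashrightarrow Y\to D$ be the Stein factorization. The classes of $H_\chi$ pulled back from $Y$ form a subspace $H_{\chi,h}\subset H_\chi^{\fin}$.

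\begin{thml}\label{A}
For all $\gamma$ and $s$ there is an integer $m_0$ with the following property. For every family of type $(\gamma,s)$ and every character $\chi$ of finite order $m>m_0$,
$$
H_\chi^{\fin}=\sum_h H_{\chi,h},
$$
where $h$ runs over the pencils of the family. If $s=0$, the pencils with $g(D)\geq1$ suffice.
\end{thml}

The forms pulled back from one curve are Massey trivial, so Theorem \ref{A} reverses the implication of \cite{PT} and \cite{RZ}. The main point is that $m_0$ works for every curve in the moduli space, however special. The large monodromy theorems for abelian coverings, such as \cite{Lo} and \cite{Ra}, concern the whole moduli space. The finiteness theorems for cyclic Prym maps, such as \cite{BNOS}, concern the whole Prym variety and not its factors. For a single family and characters of its total space, a statement of this kind follows from Jordan's theorem and Arapura's theorem \cite{Ar}, with a bound depending on the family.

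\begin{cor}\label{cor1}
For every $\gamma$ there is a constant $c(\gamma)$ with the following property. If the Jacobian of a family of curves of genus $\gamma$ has no isotrivial factor, then for every family of abelian \'etale coverings of its fibers the isotrivial part of the Jacobian has dimension at most $c(\gamma)$.
\end{cor}

Our second result is Xiao's original bound in a class containing (\ref{lu}).

\begin{thml}\label{B}
For every $\varepsilon>0$ there are $g_0$ and $\delta>0$ with the following property. Let $f\colon S\to B$ be a non-isotrivial fibration of genus $g\geq g_0$ whose general fiber has an abelian group of automorphisms of order at least $\varepsilon g$. Then
$$
q_f\le\frac{g+1}{2}.
$$
Moreover $q_f\le(\frac12-\delta)g$, unless the general fiber is the normalization of $Y_1\times_QY_2$, where $Y_i\to Q$ are two fixed double coverings of a rational or elliptic curve and the second is composed with a varying automorphism of $Q$.
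\end{thml}

The bound is attained for arbitrarily large $g$, see Remark \ref{sharp}. A base change trivializes a finite monodromy group, so we obtain the following.

\begin{cor}
Under the hypotheses of Theorem \ref{B}, if $u_f>(g+1)/2$ then $f_*\omega_{S/B}$ is not semi-ample.
\end{cor}

We do not prove the modified Xiao conjecture for arbitrary fibers, and our constants are not effective.

In Section \ref{sez2} we extend the notion of flat form to all rank one connections, where it is an algebraic condition of bounded degree. In Section \ref{sez3} we attach a torus of characters to a sequence of coverings. In Section \ref{sez4} we show that a torus which carries flat forms has finite monodromy. Section \ref{sez5} produces the pencils and separates them by a Massey product. Section \ref{sez6} contains the arithmetic step, which distinguishes finite from unitary monodromy, and the proof of Theorem \ref{A}. Theorem \ref{B} is proved in Section \ref{sez7}.

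\section{Flat forms with values in a rank one connection}\label{sez2}

\subsection{Families and characters}
Let $\sZ\to B$ be a family of type $(\gamma,s)$, let $\Sigma$ be the union of the sections and put $\sZ^\circ=\sZ\setminus\Sigma$. Our statements do not change if we shrink $B$ or make a finite base change. So we assume that $B$ is affine and that $\sZ^\circ\to B$ has a section $e$. We fix a very general point $b\in B$, with fiber $Z$, and put
$$
\Gamma=\pi_1(B,b),\qquad \mT=H^1(Z^\circ,\mC^*),\qquad d=2\gamma-2+s.
$$
A character $\chi\in\mT$ fixed by $\Gamma$ extends uniquely to a character of $\pi_1(\sZ^\circ)$ trivial along $e$, and then $\Gamma$ acts on $H^1(Z^\circ,\chi)$. For $\chi\neq1$ this space has dimension $d$. We may assume $d>0$.

A torsion character is fixed by a subgroup of finite index. For such a $\chi\neq 1$, the space $H_\chi$ is the weight one part of $H^1(Z^\circ,\chi)$. It does not change if we forget the marked points at which $\chi$ is unramified, and it equals $H^1(Z^\circ,\chi)$ if there are none. It underlies a polarized variation of Hodge structure, so it is semisimple. We write $H_\chi^{\un}$ for the sum of its unitary subrepresentations. Thus $H^{\fin}_\chi\subset H_\chi^{\un}$.

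\subsection{The group of logarithmic connections}
Let $\sG$ be the commutative algebraic group of pairs $x=(L,\nabla)$, where $L$ is a line bundle on $Z$ and $\nabla$ is a connection with logarithmic poles on $\Sigma$. We write it additively. Its components are indexed by $\deg L$, and the identity component is an extension of $\Pic^0(Z)$ by $F^1=H^0(\omega_Z(\Sigma))$. Its Lie algebra is $H^1(Z^\circ,\mC)$.

Residues and monodromy give homomorphisms
$$
\res\colon\sG\to\mC^s,\qquad \mon\colon\sG\to\mT.
$$
The first is algebraic. The second is an analytic covering, and $\res$ identifies its kernel with $\mZ^s$. A unitary character $\chi$ has a \emph{canonical lift} $\tilde\chi\in\sG$, with residues in $[0,1)$; see \cite{De1}.

We complete the identity component of $\sG$ to a projective bundle over $\Pic^0(Z)$. We polarize it by the tautological class plus a fixed multiple of the theta class, and transport this to the other components by translation. This gives a translation invariant degree for subvarieties of $\sG$.

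\begin{defn}
A \emph{Hodge subgroup} is a connected algebraic subgroup $\sH\subset\sG$ of positive dimension whose Lie algebra $\fh$ is a rational mixed Hodge substructure of $H^1(Z^\circ,\mC)$.
\end{defn}

Every non-zero rational mixed Hodge substructure $\fh$ arises in this way. Indeed its weight one part defines an abelian subvariety $J\subset\Pic^0(Z)$, and $\sH$ is the sum of the universal vector extension of $J$ and the vector group $N=\fh\cap F^1$.

The image $T=\mon(\sH)$ is a subtorus of $\mT$, and $\Lambda=\res(\sH\cap\ker\mon)$ is a lattice which spans $\res(\sH)$. On the unitary points of $T$ the residues induce a surjection with connected fibers
\begin{equation}\label{rho}
\rho\colon T^{\un}\to\Lambda_\mR/\Lambda.
\end{equation}

A torsion coset $T'=\kappa T$ is \emph{full} if no local monodromy is identically $1$ on it. This can always be arranged by forgetting marked points. The \emph{walls} of a full coset are the loci where some local monodromy is $1$. Its \emph{chambers} are the connected components of the set of unitary points off the walls. They are translates by $\kappa$ of preimages under $\rho$ of open sets. The canonical lifts of a chamber lie in one coset $V$ of $\sH$. They form a totally real submanifold of maximal dimension in $V$, so the canonical lifts of the torsion points of the chamber are Zariski dense in $V$.

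\subsection{The subspace of flat forms}
Let $\sG'\subset\sG$ be the Zariski open set where $H^0(L)=H^0(L^{-1}(-\Sigma))=0$. It contains $\tilde\chi$ whenever $\chi\neq1$ is unitary and ramified at all the marked points. For $x\in\sG'$ the first hypercohomology $H(x)$ of $L\to L\otimes\omega_Z(\Sigma)$ sits in an exact sequence
$$
0\to F(x)=H^0(L\otimes\omega_Z(\Sigma))\to H(x)\to H^1(L)\to0.
$$
If no residue is an integer, then $H(x)=H^1(Z^\circ,\mon x)$.

For $t$ near $b$ let $x_t$ be the connection on $Z_t$ with the same monodromy and residues as $x$. The Gauss--Manin connection identifies $H(x_t)$ with $H(x)$.

\begin{defn}
We call $U(x)$ the space of the $v\in H(x)$ which lie in $F(x_t)$ for all $t$ near $b$. We call $U_k(x)$ the space of the $v$ whose image in $H(x_t)/F(x_t)$ vanishes to order greater than $k$ at $b$.
\end{defn}

\begin{lem}\label{alg}
\begin{enumerate}[{\rm(i)}]
\item The spaces $U_k(x)$ are the kernels of a morphism of algebraic vector bundles on $\sG'$. The loci $\{\dim U_k\geq r\}$ have degree bounded in terms of $\gamma$, $s$ and $k$.
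\item Let $\chi\neq1$ be a torsion character ramified at all the marked points. Then $U_d(\tilde\chi)=U(\tilde\chi)$ and
\begin{equation}\label{unitary}
H^{\un}_\chi=U(\tilde\chi)\oplus\overline{U(\widetilde{\chi^{-1}})}.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(i) A deformation of $(Z,\Sigma)$ of finite order is obtained by gluing trivial deformations of affine open sets by exponentials of nilpotent logarithmic vector fields. The connection lifts these fields to $L$, and this defines $x_t$ to the same order. The Gauss--Manin connection is also algebraic \cite{KO}. Hence the construction is algebraic in $x$ and in the deformation. Deformations of a given order of curves of type $(\gamma,s)$ are parametrized by a scheme of finite type, and $\deg L$ is bounded on $\sG'$. So our loci are fibers of a single constructible set.

(ii) The annihilator of $U_k$ is spanned by $F^\perp$ and its derivatives of order at most $k$. The generic rank of this increasing sequence is stationary for $k\geq d$. So $U_d=U$ if $b$ avoids a discrete set, and there are only countably many $\chi$.

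By \cite[1.13]{De2} the isotypic components of $H_\chi$ are subvariations, and an irreducible local system carries at most one polarizable complex variation up to shift. Hence the Hodge decomposition of $H_\chi^{\un}$ is flat. Conversely the Hodge form is definite on a flat subbundle of pure type. This gives (\ref{unitary}).
\end{proof}

Let $V$ be the coset containing the lift of a chamber. By (ii) and Zariski density, all the $U_k$ with $k\geq d$ have the same generic rank on $V$. Therefore $U=U_d$ on the Zariski open set $V^0\subset V\cap\sG'$ where $U_d$ has minimal rank, and $U$ is an algebraic vector bundle there.

\begin{defn}\label{generic}
A torsion point $\chi\neq1$ of a chamber is \emph{generic} if the canonical lifts of $\chi$ and of $\chi^{-1}$ lie in the open sets $V^0$ of their cosets.
\end{defn}

\section{The torus of a sequence of abelian coverings}\label{sez3}

Consider a sequence of families of the same type $(\gamma,s)$, with groups $\mT_n$ and $\sG_n$. Let $A_n\subset\mT_n$ be finite subgroups with $|A_n|\to\infty$. We put
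$$
P_n(r)=\{x\in\sG_n\mid \mon x\in A_n,\ \|\res x\|_\infty\le r\},
$$
so that $|A_n|\le|P_n(r)|\le(2r+1)^s|A_n|$ for $r\geq1$. \emph{Bounded} will mean bounded independently of $n$, and a sequence of subvarieties is bounded if its degrees are. The next lemma uses a stabilizer argument in the spirit of Larsen and Pink \cite{LP}.

\begin{lem}\label{torus}
After passing to a subsequence, there are bounded Hodge subgroups $\sH_n\subset\sG_n$, with the same dimension and the same lattice $\Lambda\subset\mZ^s$, such that the following hold with $T_n=\mon\sH_n$.
\begin{enumerate}[{\rm(a)}]
\item For each $r$, a bounded number of cosets of $\sH_n$ cover $P_n(r)$. In particular $A_n\cap T_n$ has bounded index in $A_n$.
\item For each $r$, a bounded sequence of subvarieties of dimension less than $\dim\sH_n$ contains $o(|A_n|)$ points of $P_n(r)$.
\item The groups $\rho(A_n\cap T_n)$ become equidistributed in $\Lambda_\mR/\Lambda$.
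\end{enumerate}
\end{lem}
\begin{proof}
Consider the bounded sequences of irreducible subvarieties $W_n$, defined along a subsequence, such that $|W_n\cap P_n(r_0)|\geq c|A_n|$ for some $r_0$ and some $c>0$. Suitable components of $\sG_n$ give an example. Choose such a sequence of minimal dimension. This dimension is positive, and (b) holds with $\dim W_n$ in place of $\dim\sH_n$.

Each translate of $W_n$ by a point of $P_n(r)$ contains at least $c|A_n|$ points of $P_n(r+r_0)$. By B\'ezout's theorem and minimality, two distinct translates share $o(|A_n|)$ of these points. So the number of distinct translates is bounded. The stabilizer $\bigcap_{w\in W_n}(W_n-w)$ is cut out by equations of bounded degree, hence it is bounded. Its identity component $\sH_n$ therefore satisfies (a). By minimality $\dim\sH_n=\dim W_n$, so (b) holds. By (a) the set $P'_n=P_n(2)\cap\sH_n$ has at least $c'|A_n|$ elements for some $c'>0$.

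We now study the residues. Let $R\subset(\mR/\mZ)^s$ be a minimal closed subgroup containing the images of infinitely many $A_n$, and keep only these $n$. By Weyl's criterion the images become equidistributed in $R$. Put $\fr=\Lie R$. The residues of $P'_n$ lie in a bounded number of translates of $\fr$, so (b) gives $\res\sH_n\subset\fr_\mC$ for large $n$. By equidistribution,
\begin{equation}\label{hyp}
\res P_n' \text{ is not covered by a bounded number of affine hyperplanes of }\fr.
\end{equation}
In particular $\res P'_n$ spans $\fr$, and $\res\sH_n=\fr_\mC$.

View $\mZ^s\cap\fr$ inside $\ker\mon$. Each of its elements is congruent to a point of $P_n(2s)$ modulo the group generated by $P'_n$. By (a), $\Lambda_n=\mZ^s\cap\sH_n$ has bounded index in $\mZ^s\cap\fr$. So we may assume that $\Lambda_n=\Lambda$ is constant.

Next we show that $\sH_n$ is a Hodge subgroup. Let $J_n$ be its image in $\Pic^0$. Let $\fh'\subset\Lie\sH_n$ be the complex span of $\Lie\sH_n\cap H^1(Z_n^\circ,2\pi i\mZ)$. The part of this lattice with zero residues is $\pi_1(\sH_n)=\pi_1(J_n)$. Its span is a Hodge structure of weight one which surjects onto $\Lie J_n$, so it generates $\fh'$ together with $\fh'\cap F^1$. Hence $\fh'$ is a mixed Hodge substructure.

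The corresponding subgroup $\sH'_n\subset\sH_n$ contains every point of $\sH_n$ with torsion monodromy, and in particular $P'_n$. The closures of $\sH_n$ and $\sH'_n$ are projectivizations of extensions of trivial bundles on $J_n$. Their degrees are therefore bounded positive multiples of the degree of $J_n$, and $\sH'_n$ is bounded. By (b), $\sH_n'=\sH_n$ for large $n$.

Finally, by (\ref{hyp}) a non-trivial character of $\Lambda_\mR/\Lambda$ is trivial on $\rho(A_n\cap T_n)$ for only finitely many $n$. This is (c).
\end{proof}

\begin{rmk}\label{mono}
Suppose that the lemma holds for $A_n\subset A'_n$, with subgroups $\sH_n$ and $\sH'_n$. A bounded number of cosets of $\sH_n\cap\sH'_n$ cover the set $P_n(1)$ of $A_n$. By (b), $\sH_n\subset\sH_n'$ for large $n$.
\end{rmk}

\section{Flat forms along a torus}\label{sez4}

We return to a single family. A priori the monodromy can move the torus of a Hodge subgroup. We show that flat forms prevent this. The proof lets the connection tend to infinity, as in the theory of $\lambda$-connections \cite{Si}, and then uses the negativity of Picard bundles.

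\begin{prop}\label{fixed}
Let $\sH$ be a Hodge subgroup and let $V$ be the coset containing the lift of a chamber. If $U$ has positive rank $r$ on $V^0$, then a subgroup of finite index of $\Gamma$ acts trivially on $T$.
\end{prop}
\begin{proof}
\emph{Step 1: reduction to the constancy of $N$.}
Let $\Delta$ be a small disc around $b$. There are countably many rational subspaces of $H^1(Z^\circ)$ and $b$ is very general. So $\fh$ remains a mixed Hodge substructure for $t\in\Delta$. We get $N_t=\fh\cap F^1_t$ and abelian subvarieties $J_t$ with $\Lie J_t=\fh/N_t$.

It is enough to prove that $N_t$ is constant. In that case $\beta N\subset F^1$ for all $\beta\in\Gamma$, by analytic continuation. Then $\Gamma$ acts on $\sum_\beta\beta\fh$ by automorphisms of an integral mixed Hodge structure. These preserve the polarization in weight one and are trivial on the quotient of weight two, so they form a finite group.

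Assume from now on that $N_t$ is not constant.

\emph{Step 2: the limit at infinity.}
The isomonodromic translate $V_t$ of $V$ is an affine bundle with fiber $N_t$ over a translate $J'_t\subset\Pic(Z_t)$ of $J_t$. Complete $\bigcup_tV_t$ to a projective bundle over $\bigcup_t J_t'$. The points at infinity are the triples $(t,L,[\eta])$ with $L\in J'_t$ and $0\neq\eta\in N_t$.

The equations of Lemma \ref{alg} are algebraic also in the base point. So $U$ is a meromorphic subbundle of $F$ on this completion, and it is regular at the general point at infinity. It is preserved by the Gauss--Manin connection along the curves $t\mapsto x_t$.

Choose a general point of $\Delta$, which we call $t=0$, and a general $\eta\in N_0$. Extend $\eta$ to a section $\eta_t\in N_t$ with constant residues. By assumption the class $\xi\in\Lie J_0$ of $-d\eta_t/dt|_{t=0}$ is not zero. Let $\sL$ be the Poincar\'e bundle on $Z_0\times J_0'$, trivialized along $e$, and let $p$ be the second projection. Let $E$ be the zero divisor of $\eta$ as a section of $\omega_{Z_0}(\Sigma)$. We put
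$$
\sF=p_*(\sL\otimes\omega_{Z_0}(\Sigma)),\qquad \sR=p_*(\sL\otimes\omega_{Z_0}(\Sigma)|_E).
$$
The values of $U$ at the points $(0,L,[\eta])$ define a saturated subsheaf $U_\infty\subset\sF$ of rank $r$.

The restriction $\sF\to\sR$ is injective on the fiber at $L$ when $H^0(L)=0$. This fails only if $s=0$ and $L=\sO$, and that point is a divisor only if $J_0'=J_0$ is an elliptic curve. In this case the fiber of $\sF$ at $\sO$ consists of forms whose cup product with $\Lie J_0=\mC\bar\eta$ vanishes. It does not contain $\eta$, so it still injects into $\sR$. Thus $U_\infty$ is a subbundle of $\sR$ in codimension one.

\emph{Step 3: a connection in the direction $\xi$.}
Take $y\in V_0$ over $L$ and let $\hbar$ be small. At time $t=\hbar\tau$, the isomonodromic deformation of $y+\eta/\hbar$ is
$$
y(\hbar,\tau)+\eta_t/\hbar,\qquad\text{where}\quad y(\hbar,\tau)=y+(\eta-\eta_{\hbar\tau})/\hbar.
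$$
Here we identify $V_t$ with $V_0$ and let $\fh$ act by the exponential map. The point $y(\hbar,\tau)$ is holomorphic also at $\hbar=0$, where its line bundle is $L+\tau\xi$.

Near an unmarked point of $E$ take a coordinate $z$. Let $\epsilon$ be the frame obtained from $e$ by parallel transport along the fibers for $y(\hbar,\tau)$, and put $u(z,t)=\int_e^z\eta_t$. For fixed $\hbar\neq0$ the integrable connection on the total space has the horizontal section $\exp(-u/\hbar)\epsilon$. In the frame $\epsilon$ it is
$$
d+\hbar^{-1}u_z\,dz+u_t\,d\tau.
$$

Let $L$ be general and let $\omega=w\,dz\otimes\epsilon$ be a section of $U$, holomorphic in $(\hbar,\tau)$. Its cup product with the Kodaira--Spencer class vanishes. So on each fiber it lifts to a twisted logarithmic form of $\sZ$, written locally $(w\,dz+v\,dt)\otimes\epsilon$. Since $H^0(L)=0$, the lifting is unique. It has no pole at $\hbar=0$, because the leading term of a pole would be a non-zero section of $L+\tau\xi$. As $dt=\hbar\,d\tau$, the Cartan--Lie formula shows that the Gauss--Manin derivative of $\omega$ with respect to $\tau$ is
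$$
(w_\tau+u_tw-u_zv-\hbar v_z)\,dz\otimes\epsilon.
$$
This lies in $U$. Setting $\hbar=0$ and reducing modulo $\eta=u_z\,dz$, we find that $U_\infty\subset\sR$ is stable under
\begin{equation}\label{partial}
w\longmapsto w_\tau+u_tw .
\end{equation}
At a marked point of $E$ the form $\eta_t$ has no residue and $y(\hbar,\tau)$ has a constant residue $\mu$. The same computation applies there with $dz/z$, $z\partial_z$ and the frame $z^\mu\epsilon$; the extra term $-\hbar\mu v$ disappears in the limit.

We can choose $y$ holomorphically near any point of $J_0'$. So (\ref{partial}) is, locally everywhere, a holomorphic connection on $\sR$ along the vector field $\xi$. It preserves the filtration of $\sR$ by the orders of vanishing at the points of $E$. The graded pieces of this filtration are the numerically trivial line bundles $\sL|_{\{z\}\times J_0'}$.

\emph{Step 4: the contradiction.}
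By Step 2, $\det U_\infty$ inherits these connections. Filter $\bigwedge^r\sR$ accordingly. The first non-zero graded component of $\det U_\infty\to\bigwedge^r\sR$ is a horizontal map to a numerically trivial line bundle. Its zero divisor is invariant under the flow of $\xi$, hence under the smallest abelian subvariety $J''$ tangent to $\xi$. Therefore $\det U_\infty$ is numerically trivial on a general translate of $J''$.

On the other hand, twisting by an effective divisor of large degree embeds $\sF$ in a Picard bundle, and the dual of a Picard bundle is ample \cite[VII.2]{ACGH}. So on a general translate of $J''$ the line bundle $\det U_\infty$ maps non-trivially to a bundle with ample dual. Since $\dim J''>0$, this is absurd.
\end{proof}

\section{Irrational pencils and Massey products}\label{sez5}

\subsection{Pencils adapted to a torus}
Let $T$ be the torus of a Hodge subgroup.

\begin{defn}
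A pencil is \emph{adapted to $T$} if, after a finite \'etale base change, it is a morphism $h\colon\sZ^\circ\to D^\circ$ to an open subset of $D$ such that the image of $H^1(D^\circ,\mC)\to H^1(Z^\circ,\mC)$ contains $\fh$.
\end{defn}

Fix $0\neq\eta\in N$ and let $h_1,\dots,h_l$ be adapted pencils which define distinct foliations. By strictness of morphisms of mixed Hodge structures, there are logarithmic forms $\eta_i$ on $D_i^\circ$ such that $\theta_i=h_i^*\eta_i$ restricts to $\eta$ on $Z$. The closed forms $\theta_i$ have the same class on every fiber. Being logarithmic, they have the same restriction to every fiber. Hence in a local coordinate $t$ of $B$
\begin{equation}\label{theta}
\theta_i=\theta_1+c_i(t)\,dt,
\end{equation}
and the functions $c_i$ are pairwise distinct.

\begin{lem}\label{indep}
For a torsion character $\chi\neq1$, the subspaces $H_{\chi,h_i}$ are linearly independent.
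\end{lem}
\begin{proof}
By conjugation it is enough to consider classes of type $(1,0)$. Take a non-trivial relation of minimal length among holomorphic eigenforms $\Omega_i$ on $\sC_\chi$ coming from distinct pencils. The form $\sum\Omega_i$ vanishes on the fibers, so it is pulled back from $B$. It is zero because $\chi\neq1$.

Since $\theta_i\wedge\Omega_i=0$, we have $\theta_1\wedge\Omega_i=-c_i\,dt\wedge\Omega_i$. In other words $\Omega_i$ is an eigenvector of the Massey product with $\eta$. It follows that $\sum c_i(t)\Omega_i$ vanishes on the fiber over $t$. For general $t$ this is a second relation, not proportional to the first. This contradicts minimality.
\end{proof}

\subsection{Construction of the pencils}
We use Arapura's theorem \cite{Ar} in the form of \cite[Theorem 1]{ACM}.

\begin{thm}\label{acm}
Let $X$ be a smooth quasi-projective variety and $k\geq 1$. Every positive dimensional component of the locus of characters $\varphi$ with $h^1(X,\varphi)\geq k$ is the pull-back of a component of the same locus for an orbifold curve, under a surjective orbifold morphism from $X$.
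\end{thm}

\begin{lem}\label{pencils}
Let $T'$ be a full torsion coset of $T$ fixed pointwise by $\Gamma$. Suppose that for every torsion point $\chi\neq1$ of $T'$ off the walls, $\dim H_\chi^{\fin}\geq k$. Then for every such $\chi$ the pencils adapted to $T$ span a subspace of $H_\chi$ of dimension at least $k$.
\end{lem}
\begin{proof}
By Jordan's theorem, a finite subgroup of $GL_d(\mC)$ has an abelian subgroup of index bounded in terms of $d$. The finitely generated group $\Gamma$ has finitely many subgroups of a given index. So after one \'etale base change, all the $H_\chi^{\fin}$ are sums of characters of $\Gamma$. For a character $\lambda$ of $\Gamma$ and $\chi\neq1$, the Leray spectral sequence gives $H^1(\sZ^\circ,\chi\lambda)=(H^1(Z^\circ,\chi)\otimes\lambda)^\Gamma$. Hence $\sum_\lambda h^1(\sZ^\circ,\chi\lambda)\geq k$.

Apply Theorem \ref{acm} and take Stein factorizations. We get finitely many orbifold morphisms $h_i\colon\sZ^\circ\to D_i^\circ$, with connected general fibers and distinct foliations, with the following property. For all but finitely many $\varphi$, a non-zero $H^1(\sZ^\circ,\varphi)$ is pulled back from one of them.

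Let $r_i$ be the restriction map from the characters of $\pi_1^{\mathrm{orb}}(D_i^\circ)$ to $\mT$. Keep only the $i$ for which the image of $r_i$ contains $T'$. These $h_i$ are pencils adapted to $T$. Their $r_i$ have finite kernel, because $\pi_1(Z^\circ)$ maps onto a subgroup of finite index of $\pi_1^{\mathrm{orb}}(D_i^\circ)$. So the functions
$$
a_i(\chi)=\sum_{r_i(\varphi)=\chi}h^1(\pi_1^{\mathrm{orb}}(D_i^\circ),\varphi)
$$
are upper semicontinuous on $T'$. We have $\sum a_i\geq k$ at the torsion points of a dense Zariski open subset, hence everywhere.

Now let $\chi$ be as in the statement. Let $Y_i^\circ\to D_i^\circ$ be the abelian covering defined by the finite group $r_i^{-1}\langle\chi\rangle$. After a base change $\sC_\chi$ maps rationally to $Y_i^\circ$, and the fibers dominate it. Pull-back embeds a subspace of $H^1(Y_i^\circ)$ of dimension $a_i(\chi)$ into $H^1(Z^\circ,\chi)=H_\chi$. The target is pure of weight one, so these classes extend to the completion of $Y_i^\circ$. Thus $\dim H_{\chi,h_i}\geq a_i(\chi)$, and we conclude by Lemma \ref{indep}.
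\end{proof}

\section{Finite monodromy and unitary monodromy}\label{sez6}

\subsection{The blocks of the monodromy representation}
Let $T'=\kappa T$ be a full torsion coset fixed pointwise by $\Gamma$. Consider
$$
\pi\colon T\to T',\qquad y\mapsto\kappa\,y^{d!},
$$
and put $T^*=T\setminus\pi^{-1}(1)$. The spaces $H^1(Z^\circ,\pi(y))$ form an algebraic vector bundle of rank $d$ on $T^*$ with an action of $\Gamma$, defined over $\mQ(\kappa)$.

Decompose the character of this action into irreducible characters over an algebraic closure of $\overline\mQ(T)$. We call \emph{block} the sum of one Galois orbit over $\overline\mQ(T)$. The character is then $\sum n_\alpha\alpha$, with at most $d$ blocks $\alpha$. The values of a block are sums of eigenvalues, so they are regular functions on $T^*$. Reducing a composition series over a valuation ring centered at $y$, we see that each specialization $\alpha_y$ is the character of a semisimple representation. We denote it by the same symbol.

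\begin{lem}\label{dich}
Let $O$ be a connected component of the preimage of a chamber under $\pi$, and let $\alpha$ be a block. Then one of the following holds.
\begin{enumerate}[{\rm(i)}]
\item For every $y\in O\cap T^*$, all the eigenvalues of $\alpha_y$ have modulus one.
\item For every $y\in O$ with $\pi(y)$ generic, $\alpha_y$ has no unitary constituent.
\end{enumerate}
\end{lem}
\begin{proof}
Over a dense Zariski open set $T''\subset T'$, the distinct irreducible constituents of $H^1(Z^\circ,\chi)$ form an unramified covering of degree at most $d$. Let $V$ be the coset of the chamber. For $x\in V^0$ with non-integral residues, $U(x)$ is a subrepresentation of $H^1(Z^\circ,\mon x)$, by analytic continuation along $B$. The multiplicities of the constituents in $U(x)$ are locally constant over $T''$.

The bundle $U$ is single valued on the complement of a proper analytic subset of $V$, and $V\to T'$ is an unramified covering. So the vector of multiplicities is invariant under the kernel of the surjection $\pi_1(T'')\to\pi_1(T')$. It is also invariant under the $d!$-th power of any loop. Hence it is invariant under all the loops which lift by $\pi$. This means that over $O$ the character of $U(x)$ is a combination of blocks with fixed non-negative integer coefficients. By continuity this remains true at all the generic points.

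The same argument applies to the dual of the space of flat forms for $\chi^{-1}$, which is a quotient of $H^1(Z^\circ,\chi)$ by Poincar\'e duality. For a unitary representation the dual is the conjugate. So by (\ref{unitary}) there are integers $m_\alpha\geq0$ such that $H^{\un}_{\pi(y)}$ has character $\sum m_\alpha\alpha_y$ whenever $y\in O$ and $\pi(y)$ is generic. Taking $\pi(y)\in T''$ shows that $m_\alpha\le n_\alpha$.

If $m_\alpha>0$, then $\alpha_y$ is unitary on a dense subset of $O$, and (i) follows. If $m_\alpha=0$, then $\alpha_y$ occurs in $H_{\pi(y)}/H^{\un}_{\pi(y)}$, which has no unitary constituent. This is (ii).
\end{proof}

\subsection{The main proposition}
In example (\ref{lu}) the monodromy is unitary on some chambers and not on others. Finite monodromy is preserved by Galois conjugation, and we use this to reach every chamber. We then recover finiteness from Kronecker's theorem, as in \cite{BH}.

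\begin{prop}\label{main}
Let $A_n$ and $T_n$ be as in Lemma \ref{torus}. Let $\psi_n\in\mT_n$ be torsion characters of order prime to $|A_n|$ and of bounded order modulo $T_n$. Then for all but $o(|A_n|)$ of the characters $\chi\in\psi_nA_n$, the space $H_\chi^{\fin}$ is spanned by pencils adapted to $T_n$.
\end{prop}
\begin{proof}
We pass to subsequences freely and mostly omit the index $n$. Suppose that the statement fails. The set $\psi A$ meets a bounded number of cosets of $T$, all of bounded order. So there is a coset $T'=\kappa T$, with $\kappa$ of bounded order, such that the conclusion fails for a positive proportion of $I=\psi A\cap T'$. Note that $I$ is a coset of $A\cap T$. Forgetting marked points, we assume that $T'$ is full.

\emph{Step 1: most characters are generic.}
The lattice $\Lambda$ is fixed, and the residues of $\tilde\kappa$ take finitely many values. So the chambers of $T'$ are bounded in number. The components $O$ of Lemma \ref{dich} are the preimages under $\rho$ of open sets from a fixed finite list.

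By Lemma \ref{alg}(i), the canonical lifts of the non-generic torsion points of $T'$ lie in a bounded subvariety of dimension less than $\dim\sH$. Translating it by $-\tilde\psi$ and using Lemma \ref{torus}(b), we see that all but $o(|A|)$ points of $I$ are generic.

In particular $H_\chi^{\fin}\neq0$ for some generic $\chi$. By (\ref{unitary}), Proposition \ref{fixed} applies to a chamber of $T'$ or of its inverse. So after a finite \'etale base change, $\Gamma$ fixes $T'$ and its Galois conjugates pointwise, and the blocks are defined.

\emph{Step 2: equidistribution.}
For a block $\alpha$, let $I_\alpha\subset\pi^{-1}(I)\cap T^*$ be the set of the $y$ for which $\alpha_y$ has a constituent with finite image. We number the blocks and assume that the ratios $|I_\alpha|/|A|$ converge. Call $\alpha$ \emph{frequent} if the limit is positive. We claim that for a frequent block $\rho(I_\alpha)$, counted with multiplicities, becomes equidistributed in $\Lambda_\mR/\Lambda$.

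Let $G_0\subset\mathrm{Gal}(\overline\mQ/\mQ)$ be the subgroup fixing all the roots of unity of order prime to $|A|$. Let $G_1\subset G_0$ be the stabilizer of $\kappa$ and $\alpha$. It has bounded index in $G_0$. It fixes $\psi$, so it preserves $I_\alpha$.

Fix a non-trivial character of $\Lambda_\mR/\Lambda$. Composed with $\rho$, it is an algebraic character $\nu$ of $T$. For $y\in\pi^{-1}(I)$ write $\nu(y)=\zeta\zeta'$, where $\zeta'$ has order prime to $|A|$ and the order $k$ of $\zeta$ involves only primes dividing $|A|$. The set $\pi^{-1}(I)$ is a union of cosets of $A\cap T$, and $|\nu(A\cap T)|\to\infty$ by Lemma \ref{torus}(c). So $k\to\infty$ outside a set of $o(|A|)$ points.

The group $G_1$ fixes $\zeta'$ and acts on $\zeta$ through a subgroup of bounded index of $(\mZ/k)^*$. Gauss sums modulo $k$ have modulus at most $\sqrt k$. So the average of $\nu$ on the orbit $G_1y$ is $O(\sqrt k/\phi(k))$, where $\phi$ is Euler's function. Hence the average of $\nu$ on $I_\alpha$ tends to zero. The claim follows from Weyl's criterion.

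\emph{Step 3: frequent blocks have finite image.}
Let $\alpha$ be frequent. By Steps 1 and 2, for large $n$ every component $O$ contains a point $y\in I_\alpha$ with $\pi(y)$ generic. So case (i) of Lemma \ref{dich} holds on every $O$. By continuity, the eigenvalues of $\alpha_y$ have modulus one at every unitary point of $T^*$.

For $\sigma\in\mathrm{Gal}(\overline\mQ/\mQ)$, the conjugate $\alpha^\sigma$ is a frequent block for the data $\sigma\psi$ and $\sigma\kappa$. There is a bounded number of pairs $(\sigma\kappa,\alpha^\sigma)$, so for large $n$ the same conclusion holds for all of them.

Fix such an $n$ and let $y\in T^*$ be any torsion point. The eigenvalues of $\alpha_y$ are algebraic integers of degree at most $d\,[\mQ(\pi(y)):\mQ]$. Their conjugates are eigenvalues of the $\alpha^\sigma_{\sigma y}$, so they have modulus one. By Kronecker's theorem the eigenvalues belong to a finite set of roots of unity. Each irreducible constituent of $\alpha_y$ then has finitely many traces, so it has finite image by Burnside's theorem.

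\emph{Step 4: conclusion.}
Let $k_0=\sum n_\alpha\alpha(1)$, where the sum is over the frequent blocks. By Step 3 the hypothesis of Lemma \ref{pencils} holds with $k=k_0$. So adapted pencils span at least $k_0$ dimensions of $H_\chi^{\fin}$ for every generic $\chi\in I$. By the definition of frequent blocks, $\dim H_\chi^{\fin}\le k_0$ for all but $o(|A|)$ points of $I$. This contradicts the choice of $T'$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Suppose that there is a sequence of counterexamples $\chi_n$ of type $(\gamma,s)$ whose orders tend to infinity. Consider all the ways of choosing a subsequence, an integer $l$ and subgroups $A_n\subset\langle\chi_n\rangle$ such that $A_n$ is a product of at most $l$ Sylow subgroups, $|A_n|\to\infty$, and the conclusions of Lemma \ref{torus} hold. The largest Sylow subgroup gives one such choice. Take one with $\dim T_n$ maximal.

The order of $\chi_n$ modulo $T_n$ is then bounded. Otherwise, along a subsequence, some Sylow subgroup has unbounded image in $\mT_n/T_n$. Adding it to $A_n$ gives a strictly larger torus, by Remark \ref{mono} and Lemma \ref{torus}(a).

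Write $\chi_n=\psi_n\chi_n'$, where $\chi_n'$ generates $A_n$ and $\psi_n$ has order prime to $|A_n|$. The Galois conjugates of $\chi_n$ fill a proportion at least $2^{-l}$ of $\psi_nA_n$. By Proposition \ref{main}, for large $n$ there is a conjugate $\chi$ such that $H_\chi^{\fin}$ is spanned by adapted pencils.

Conjugate characters define the same covering. The part of its cohomology with finite monodromy is defined over $\mQ$, and so are the pull-backs from the pencils. Hence the same statement holds for $\chi_n$. If $s=0$, an adapted pencil has $D^\circ=D$ and $H^1(D)\neq0$. So $\chi_n$ is not a counterexample. \qed

\begin{proof}[Proof of Corollary \ref{cor1}]
A pencil with $g(D)\geq1$ would give an isotrivial factor of the Jacobian. So $H_\chi^{\fin}=0$ for all $\chi$ of order greater than $m_0(\gamma,0)$. The number of remaining characters is bounded in terms of $\gamma$, and each contributes at most $2\gamma$ dimensions.
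\end{proof}

\section{The relative irregularity}\label{sez7}

We prove Theorem \ref{B}. For a fibration with general fiber $C$, let $2q$ be the dimension of the part of $H^1(C)$ with finite monodromy. Then $q_f\le q$, and $q$ is invariant under base change. Consider a sequence of fibrations as in the theorem with
\begin{equation}\label{near}
g\to\infty,\qquad q\geq g/2-o(g).
\end{equation}
It is enough to show that, along a subsequence, the fibers are of the stated form and $q\le(g+1)/2$.

After shrinking the base and making a base change, we have a smooth family $\sC\to B$ with a fiberwise action of an abelian group $G$, where $\varepsilon g\le|G|\le84(g-1)$. The quotient $\sZ=\sC/G$, marked at the branch points, is a family of type $(\gamma,s)$ with
$$
2g-2\geq|G|\,(2\gamma-2+s/2).
$$
So we may assume that $(\gamma,s)$ is fixed. Apply Lemma \ref{torus} and Proposition \ref{main} to the character group $A\subset\mT$ of $G$, with $\psi=1$. Each eigenspace has bounded dimension. So adapted pencils span a subspace of codimension $o(g)$ in the part of $H^1(C)$ with finite monodromy.

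\subsection{Counting the pencils}
Choose $0\neq\eta\in N$ with non-zero residue at every marked point where the residue is not identically zero on $\sH$. We view $\eta$ as a $G$-invariant rational form on $C$.

By Lemma \ref{torus}(c), the orders of the stabilizers of its poles tend to infinity. So the number $\ell$ of poles is $o(g)$. The other points of $C$ have stabilizers of bounded order, because $A\cap T$ is unramified there and has bounded index in $A$. Let $E$ be the zero divisor of $\eta$, of degree $2g-2+\ell$. There is $c>0$ such that
\begin{equation}\label{orbit}
\text{every $G$-invariant divisor $E'$ with $0\neq E'\le E$, $E'\geq 0$, has degree at least $cg$.}
\end{equation}

After a further base change and shrinking, let $\pi_i\colon\sC\to Y_i$ be the Stein factorizations of the distinct adapted pencils which occur. They are $G$-equivariant. Let $g_i$ be the genus of $Y_i$ and $k_i$ the degree of $\pi_i$ on $C$. We have $k_i\geq2$, since the family is not isotrivial.

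We keep the notation $\theta_i=\pi_i^*\eta_i$ of (\ref{theta}), where now $\eta_i$ is a form on $Y_i$ with $\ell_i$ simple poles. On a general fiber $C$, let $E_i$ be the pull-back of the zero divisor of $\eta_i$. Let $R_i$ be the ramification divisor of $\pi_i$ away from the poles. Then
\begin{equation}\label{zeros}
E=E_i+R_i,\qquad \deg E_i=k_i(2g_i-2+\ell_i).
\end{equation}
If $E_i=0$, then $Y_i$ is rational, or elliptic with $G$-invariant cohomology. We discard these pencils.

At the points of $E_i$ the form $\theta_i$ vanishes as a form on the surface $\sC$. By (\ref{theta}), the $E_i$ are pairwise disjoint, so $\sum E_i\le E$. By (\ref{orbit}) their number is bounded. Therefore
$$
q\le\sum_i g_i+o(g)\le\sum_i\frac{\deg E_i}{2k_i}+o(g)\le\frac{\deg E}{4}+o(g)=\frac g2+o(g).
$$
Comparing with (\ref{near}) and using (\ref{orbit}) again, we find that for large $g$
$$
k_i=2\ \text{ for all } i,\qquad E=\sum_i E_i,\qquad R_i=\sum_{j\neq i}E_j.
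$$

Let $\iota_i$ be the involution of $\sC$ over $Y_i\times B$. These involutions are distinct, because the $R_i$ are. If there were only one pencil, $\pi_1$ would be branched only over the poles of $\eta_1$, and the family would be isotrivial. If there were at least three, $\iota_1$ and $\iota_2$ would fix a common point of $E_3$. This is impossible, since the stabilizer of a point of $C$ is cyclic. So there are exactly two pencils.

By (\ref{theta}), $\iota_2$ preserves $\theta_1$ as well as $\theta_2$. So it preserves the first pencil and commutes with $\iota_1$. Put $Q=C/\langle\iota_1,\iota_2\rangle$. The zeros of $\eta$ are simple and are ramification points of $C\to Q$. Hence $\eta$ descends to a form without zeros on $Q$, and the complement $Q^\circ$ of its poles is an elliptic curve or $\mC^*$.

We identify $Q$ with the fixed curve $Y_1/\iota_2$. Its identification with $Y_2/\iota_1$ preserves $\eta$, so it varies by a translation $a(t)$ of the group $Q^\circ$. This translation is not constant, since $\theta_1\neq\theta_2$. Thus $C$ is the normalization of $Y_1\times_QY_2$ as in the statement.

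\subsection{The extremal case}
We claim that the part of $H^1(C)$ which is anti-invariant under both involutions contains nothing with finite monodromy. Otherwise, after a base change, there is a closed holomorphic form $\Omega\neq0$ on $\sC$ which is anti-invariant under both. Write
$$
\Omega=a_1\theta_1+a_2\theta_2
$$
with rational functions $a_i$, which are anti-invariant too. If $a_2=0$, then $\Omega$ is pulled back from $Y_1$ and is $\iota_1$-invariant. So $a_2\neq0$, and likewise $a_1\neq0$.

We have $a_2=(\theta_1\wedge\Omega)/(\theta_1\wedge\theta_2)$. On a general fiber the denominator has the divisor of $\eta$. The numerator vanishes on $E_1$ and has at most the poles of $\eta$. So the polar divisor of $a_2$ is at most $E_2$. By anti-invariance $a_2$ vanishes on $E_1$, which is fixed pointwise by $\iota_2$. Symmetric statements hold for $a_1$. Comparing degrees, we get
$$
\operatorname{div}a_2=E_1-E_2=-\operatorname{div}a_1.
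$$

Hence $a_2/a_1$ is a function on $Q$ with divisor $S_1-S_2$, where $S_i\subset Q^\circ$ is the image of $E_i$. Since $\Omega$ is holomorphic, this function takes the value $-1$ at the poles of $\eta$. By Abel's theorem, for an elliptic curve or for $\mC^*$, the divisors $S_1$ and $S_2$ have the same sum in the group $Q^\circ$. But $S_1$ is fixed, while $S_2\neq\emptyset$ moves by the non-constant translation $a(t)$. This proves the claim.

It follows that $q=g_1+g_2-g(Q)$. By (\ref{zeros}),
$$
2g-2+\ell=4(g_1+g_2)-8+2\ell_1+2\ell_2.
$$
If $Q$ is elliptic there are no poles, and $q=(g+1)/2$. If $Q$ is rational, then $\ell\le2\ell_1$ and $\ell_2\geq2$, so $q\le(g+1)/2$. This proves Theorem \ref{B}. \qed

\begin{rmk}\label{sharp}
The curves
$$
y_1^2=x(x^{2n}-1),\qquad y_2^2=x(x^{2n}-t)
$$
form a non-isotrivial family of genus $g=4n-1$. The maps $(x,y_1,y_2)\mapsto(\zeta^2x,\zeta y_1,\pm\zeta y_2)$ with $\zeta^{4n}=1$ form an abelian group of order $8n$. After a base change both hyperelliptic curves of genus $n$ are constant, so $q_f\geq2n=(g+1)/2$. Hence the bound of Theorem \ref{B} is sharp.
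\end{rmk}

\end{document}
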